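# The crossed module axiom as a corner: a short proof of the Bespalov–Drabant theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a Hopf algebra in a braided monoidal category with split idempotents. Bespalov and Drabant proved that Hopf bimodules and crossed (Yetter–Drinfeld) modules over $H$ form equivalent pre-braided monoidal categories, which are braided when the antipode is invertible. We give a short proof in the same generality. A morphism $f$ from a free Hopf module to a cofree one is determined by its *corner* $(\varepsilon\otimes1)f(\eta\otimes1)$. The two sides of the right Hopf module axiom are such morphisms, and their corners are the two sides of the crossed module axiom. This proves both directions of the correspondence at once, without the antipode.

## 1. Introduction

### Previous results

Woronowicz [W] related Hopf bimodules to crossed modules in coordinates. Schauenburg [Sc] proved the equivalence of categories over a symmetric base category with equalizers and coequalizers. Bespalov [B] constructed the pre-braided category of crossed modules over a braided base. Bespalov and Drabant [BD, Theorems 4.3.1 and 4.3.2] proved the equivalence over any braided base with split idempotents. This is Theorem A below.

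The proof in [BD] starts from the fundamental theorem of Hopf modules [LS, L] and then treats the two directions separately. One diagram computation shows that a crossed module gives a Hopf bimodule. Another shows that a Hopf bimodule is crossed for the adjoint action, and this structure is then passed to the coinvariants. The monoidal structure and braiding of crossed modules are imported from [B].

There are recent extensions to Hopf algebroids and bialgebroids [H, CK]; the proof in [H] again computes with the adjoint action. Related equivalences have been derived from category-valued traces [K] and from an equivariant Eilenberg–Watts theorem [SS]. These two derivations work over a field and rest on substantial general theory.

### What is new

The theorem is not new, and the plan of classifying structures on $H\otimes V$ goes back to [W, Sc]. Lemma 1 is the composite of two standard adjunctions; their two-sided versions, and the two external products used below, appear in [Sh]. The contribution, which I have not seen elsewhere, is to apply this lemma *to the axioms themselves*. It has three consequences.

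1. Both diagram computations are replaced by one comparison of corners (Proposition 2), valid over any bialgebra. Adjoint actions, two-fold Hopf modules and coherent choices of splittings are not needed.
2. Since Proposition 2 is an "if and only if", the tensor product of crossed modules is crossed with no further calculation (Section 5).
3. The same method proves the second result of [BD], on bialgebra projections. This is done in Section 7, which is not needed for Theorem A.

No result of [BD] or [B] is assumed. In particular, we prove the fundamental theorem and the braiding axioms. We use only basic facts on monoidal categories and bialgebras, recalled where they are needed.

## 2. Definitions and statement

Let $(\mathcal C,\otimes,I,\Psi)$ be a braided monoidal category, which we may assume strict. Let $(H,m,\eta,\Delta,\varepsilon)$ be a bialgebra in $\mathcal C$. Juxtaposition means tensor product for objects and composition for morphisms.

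Left and right actions are written $l,r$, and left and right coactions $\lambda,\rho$. The object $H$ carries the regular structures. *Trivial* structures are those given by $\varepsilon$ and $\eta$. Left, right and two-sided modules, and likewise comodules, form strict monoidal categories under the *diagonal* structures

$$
\begin{aligned}
r_{MN}&=(r_M\otimes r_N)(1\otimes\Psi_{N,H}\otimes1)(1\otimes1\otimes\Delta),\\
\rho_{MN}&=(1\otimes1\otimes m)(1\otimes\Psi_{H,N}\otimes1)(\rho_M\otimes\rho_N),\\
l_{MN}&=(l_M\otimes l_N)(1\otimes\Psi_{H,M}\otimes1)(\Delta\otimes1\otimes1),\\
\lambda_{MN}&=(m\otimes1\otimes1)(1\otimes\Psi_{M,H}\otimes1)(\lambda_M\otimes\lambda_N).
\end{aligned}\tag{1}
$$

"Dually" means in $\mathcal C^{\rm op}$, with braiding $\Psi^{\rm op}_{M,N}=\Psi_{N,M}$. This exchanges actions and coactions and preserves left and right.

**Crossed modules.** For a right module $M$ and a right comodule $N$ put

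$$c_{M,N}=(1\otimes r_M)(\Psi_{M,N}\otimes1)(1\otimes\rho_N):MN\to NM .$$

If $M$ is both a right module and a right comodule, define $D_M:MH\to MH$ by

$$D_M=(r_M\otimes m)(1\otimes\Psi_{H,H}\otimes1)(\rho_M\otimes\Delta)=r_{MH}(\rho_M\otimes1)=(r_M\otimes1)\rho_{MH}.$$

A *crossed module* is a right module and right comodule $V$ such that

$$c_{H,V}\,c_{V,H}=D_V. \tag{YD}$$

For vector spaces this is the usual condition $(vh_2)_0\otimes h_1(vh_2)_1=v_0h_1\otimes v_1h_2$. Let $\mathcal Y$ be the category of crossed modules.

**Hopf modules.** A *Hopf module* is a left $H$-module in the category of left comodules, or equivalently a left $H$-comodule in the category of left modules. A *Hopf map* is a left linear, left colinear morphism.

Let $X$ be a Hopf module, $A$ a left comodule and $M$ a left module. The two descriptions just given yield two Hopf modules:

* $X\circ A$ is $XA$ with the action $l_X\otimes1$ and the diagonal coaction;
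* $X\bullet M$ is $XM$ with the diagonal action and the coaction $\lambda_X\otimes1$.

The objects $U,V,W$ always carry trivial *left* structures. Then $H\circ V=H\bullet V$, and we denote this Hopf module by $HV$. Note that

$$(HV)\circ A=H\circ(VA),\qquad (HV)\bullet M=H\bullet(VM). \tag{2}$$

**Hopf bimodules.** A *Hopf bimodule* is an $H$-bicomodule in the category of bimodules, or equivalently an $H$-bimodule in the category of bicomodules. Regrouping the axioms, it is a Hopf module $X$ with morphisms $r,\rho$ such that:

* **(H1)** $r:X\circ H\to X$ and $\rho:X\to X\bullet H$ are Hopf maps;
* **(H2)** $r$ is a right action and $\rho$ is a right coaction;
* **(H3)** $\rho\, r=D_X$.

Let $\mathcal T$ be the category of Hopf bimodules. The notions of crossed module, Hopf module and Hopf bimodule are self-dual.

**Theorem A** (Bespalov–Drabant). *Suppose that idempotents split in $\mathcal C$ and that $H$ has an antipode $S$. For $X\in\mathcal T$ the morphism $\Pi=l(S\otimes1)\lambda$ is idempotent. Choose any splitting $\Pi=ip$, $pi=1$, with $i:KX\to X$.*

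1. *For $V\in\mathcal Y$ let $FV$ be $HV$ with the diagonal right structures. Then $F:\mathcal Y\to\mathcal T$ is an equivalence. A quasi-inverse is $K$, where $KX$ has action $pr(i\otimes1)$ and coaction $(p\otimes1)\rho i$, and $Kf=pfi$.*
2. *The categories $(\mathcal Y,\otimes,I)$ and $(\mathcal T,\otimes_H,H)$ are monoidal, with $X\otimes_HY=X\otimes KY$, and the equivalence is monoidal.*
3. *They are pre-braided by $c$ and by*
$$b_{X,Y}=(l_Y\otimes p_Xr_X)(1\otimes\Psi_{X,Y}\otimes1)(\lambda_X\otimes\rho_Yi_Y)$$
*respectively, and the equivalence preserves the pre-braidings.*
4. *If $S$ is invertible, then $c$ and $b$ are braidings.*

Here a pre-braiding satisfies the naturality, hexagon and unit axioms, but need not be invertible.

## 3. Corners

In this section $H$ is any bialgebra, and idempotents need not split.

**Lemma 1.** *Let $A$ be a left comodule and $M$ a left module. Taking the* corner
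$$\langle f\rangle=(\varepsilon\otimes1)\,f\,(\eta\otimes1)$$
*is a bijection from Hopf maps $f:H\circ A\to H\bullet M$ to morphisms $g:A\to M$ of $\mathcal C$. The inverse is*
$$g\longmapsto l_{HM}\bigl(1\otimes(1\otimes g)\lambda_A\bigr). \tag{3}$$
*In particular, the Hopf maps $HV\to HW$ are the morphisms $1\otimes g$.*

*Proof.* The module $H\circ A$ is free. So linear maps $f$ from it to a Hopf module $X$ correspond to morphisms $h:A\to X$, by $h=f(\eta\otimes1)$ and $f=l_X(1\otimes h)$. Since $\eta\otimes1$ and $l_X$ are colinear, $f$ is colinear if and only if $h$ is.

The comodule $X=H\bullet M$ is cofree. So colinear maps $h:A\to X$ correspond to morphisms $g:A\to M$, by $g=(\varepsilon\otimes1)h$ and $h=(1\otimes g)\lambda_A$. ∎

**Proposition 2.** *For every object $V$, forming the diagonal right structures is a bijection from crossed module structures on $V$ to Hopf bimodule structures extending the Hopf module $HV$. The resulting functor $F:\mathcal Y\to\mathcal T$ is fully faithful.*

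*Proof.* Put $X=HV$, $i=\eta\otimes1_V$ and $p=\varepsilon\otimes1_V$. By (2), Lemma 1 applies to Hopf maps with source $X$ or $X\circ H$ and target $X$ or $X\bullet H$. We take the three axioms in turn.

**(H1).** The pairs $(r,\rho)$ satisfying (H1) correspond bijectively to their corners, which are arbitrary morphisms $r_V:VH\to V$ and $\rho_V:V\to VH$. Formula (3) gives

$$r=(m\otimes r_V)(1\otimes\Psi_{V,H}\otimes1)(1\otimes1\otimes\Delta),\qquad
\rho=(1\otimes1\otimes m)(1\otimes\Psi_{H,V}\otimes1)(\Delta\otimes\rho_V).$$

These are the diagonal formulas (1). Composing them with $i$ and $p$ gives

$$p\,r=r_V(p\otimes1),\qquad \rho\, i=(i\otimes1)\rho_V, \tag{4}$$

$$r(i\otimes1)=c_{V,H},\qquad (p\otimes1)\rho=c_{H,V}. \tag{5}$$

**(H2).** If $r_V$ is an action, so is the diagonal action $r$. If $r$ is an action, so is $r_V$ by (4), because $p$ is split epic. Dually, $\rho$ is a coaction if and only if $\rho_V$ is.

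**(H3).** Assume (H1) and (H2). Then *both sides of* (H3) *are Hopf maps $X\circ H\to X\bullet H$.* For $\rho r$ this is (H1). The morphism $D_X=r_{XH}(\rho\otimes1)$ is left linear because $\rho$ is left linear and $XH$, with the diagonal actions, is a bimodule. Dually, $D_X$ is left colinear.

So (H3) holds if and only if the two corners agree. By (5) and (4), these are

$$\langle\rho r\rangle=(p\otimes1)\rho\,r(i\otimes1)=c_{H,V}\,c_{V,H},\qquad
\langle D_X\rangle=(p\otimes1)D_X(i\otimes1)=D_V .$$

Thus (H3) is equivalent to (YD).

**Morphisms.** A Hopf map $FV\to FW$ is $1\otimes g$ for a unique $g:V\to W$. If $g$ is right linear, so is $1\otimes g$. The converse follows from (4), since $p(1\otimes g)=gp$ and $p$ is split epic. Right colinearity is dual. ∎

## 4. The equivalence

From now on the hypotheses of Theorem A hold. The next lemma is the fundamental theorem of Hopf modules. Its proof uses only the definition of $S$.

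**Lemma 3.** *For a Hopf module $X$, the morphism $\Pi=l(S\otimes1)\lambda$ is idempotent. If $\Pi=ip$ is a splitting through $V$, then*
$$u=l(1\otimes i):HV\to X,\qquad u'=(1\otimes p)\lambda:X\to HV$$
*are mutually inverse Hopf maps.*

*Proof.* For a left comodule $A$ and a left module $M$, the convolution monoid $\mathcal C(H,H)$ acts on $\mathcal C(A,M)$ by $\varphi*f=l(\varphi\otimes f)\lambda$. Since $S$ is the convolution inverse of $1_H$, the map $f\mapsto1_H*f$ is bijective. Since $\Pi=S*1_X$, we have

$$1_H*\Pi=l(1\otimes\Pi)\lambda=1_X. \tag{6}$$

Take $A=HX$ with the diagonal coaction, and $M=X$. As $l$ is colinear, $1_H*(\Pi l)=(1_H*\Pi)\,l=l$. Also

$$1_H*(\varepsilon\otimes\Pi)=l(m\otimes\Pi)(1\otimes\lambda)=l\bigl(1\otimes(1_H*\Pi)\bigr)=l .$$

Hence $\Pi l=\varepsilon\otimes\Pi$, and dually $\lambda\Pi=\eta\otimes\Pi$. Composing (6) with $\Pi$ gives $\Pi=(\varepsilon\otimes\Pi^2)\lambda=\Pi^2$.

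It follows that $pl=\varepsilon\otimes p$ and $\lambda i=\eta\otimes i$. So $p$ is linear and $i$ is colinear, and therefore $u'$ and $u$ are Hopf maps. We have $uu'=1$ by (6). The Hopf map $u'u$ has corner $pi=1$, so $u'u=1$ by Lemma 1. ∎

**Proof of Theorem A(1).** Let $X\in\mathcal T$, and transport its right structures to $H\otimes KX$ along $u$. By Proposition 2, $KX$ becomes a crossed module and $u:FKX\to X$ is an isomorphism in $\mathcal T$. So the fully faithful functor $F$ is essentially surjective.

Since $u(\eta\otimes1)=i$ and $(\varepsilon\otimes1)u^{-1}=p$, taking corners gives the stated formulas for $K$ on objects and on morphisms. ∎

We may therefore write any Hopf bimodule as $FV$, with $i=\eta\otimes1$ and $p=\varepsilon\otimes1$.

## 5. Tensor products

**Proof of Theorem A(2).** Let $X,Y\in\mathcal T$. They are bimodules in the monoidal category of bicomodules. Hence $XY$, with the outer actions and the diagonal coactions, is a Hopf bimodule. We denote it by $X\circ Y$.

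For $W\in\mathcal Y$, let $X\ltimes W$ be $XW$ with the left structures of $X$ and the diagonal right structures. The action $r_X:X\circ H\to X$ is a morphism of $\mathcal T$. Therefore

$$q_{X,W}=r_X\otimes1_W:\quad X\circ FW=(X\circ H)\ltimes W\longrightarrow X\ltimes W$$

commutes with all four structure maps. It is split epic in $\mathcal C$, so every Hopf bimodule axiom passes from its source to its target. Thus $X\ltimes W\in\mathcal T$.

In particular $FV\ltimes W$ is a Hopf bimodule. It is $H(VW)$ with the diagonal right structures, so **$VW$ is crossed by Proposition 2**. Likewise $I$ is crossed, since $H\in\mathcal T$. Hence $\mathcal Y$ is monoidal, and

$$FV\ltimes W=F(VW),\qquad FI=H .$$

The fork $XHH\rightrightarrows XH\to X$, with arrows $r_X\otimes1$, $1\otimes m$ and $r_X$, is split in $\mathcal C$ by inserting $\eta$ on the right. Tensoring it with $W$ exhibits $q_{X,W}$ as the coequalizer that defines $X\otimes_HFW$. Being split in $\mathcal C$, this is a coequalizer of bicomodules and is preserved by tensoring on either side. So

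$$X\otimes_HFW=X\ltimes W,\qquad\text{that is,}\qquad X\otimes_HY=X\ltimes KY .$$

Whenever these coequalizers exist and are preserved by tensoring, the bimodules over an algebra form a monoidal category, with constraints induced by the ambient associativity and the actions. Thus $(\mathcal T,\otimes_H,H)$ is monoidal.

To identify its constraints, tensor the equation expressing right linearity of $q_{X,V}$ with $W$:

$$q_{X\ltimes V,W}\,(q_{X,V}\otimes1)=q_{X,VW}\,(1\otimes q_{FV,W}).$$

This says that the associator $(X\ltimes V)\ltimes W\to X\ltimes(VW)$ is the identity. The equations $q_{X,I}=r_X$ and $q_{H,W}=l_{FW}$ say that the unit constraints $X\ltimes I\to X$ and $H\ltimes W\to FW$ are identities. (Before we identify $Y$ with $FKY$, the latter is $u$. These are the constraints used in [BD].)

So the natural identification $FV\otimes_HFW=F(VW)$ makes $F$ a strong monoidal equivalence. Its quasi-inverse $K$ is then monoidal too. ∎

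## 6. The braiding

**Proof of Theorem A(3).** Take $X=FV$ and $Y=FW$. By (4) and the naturality of $\Psi$,

$$b_{X,Y}=\bigl(l_Y(1\otimes i)\otimes r_V\bigr)(1\otimes\Psi_{V,W}\otimes1)\bigl((1\otimes p)\lambda_X\otimes\rho_W\bigr)=1_H\otimes c_{V,W},$$

because $l_Y(1\otimes i)$ and $(1\otimes p)\lambda_X$ are identities. So $b$ is the transport of $c$ along the monoidal equivalence $F$. It remains to check that $c$ is a pre-braiding, a fact due to Bespalov [B].

Naturality and $c_{I,V}=c_{V,I}=1$ are immediate. Put

$$\kappa=\kappa_{V,W}=(1\otimes r_V)(\Psi_{V,W}\otimes1):VWH\to WV,$$

so that $c=c_{V,W}=\kappa(1\otimes\rho_W)$.

*The map $c$ is a morphism of $\mathcal Y$.* We use two identities:

$$c\,(r_V\otimes1)=\kappa(1\otimes c_{H,W}),\qquad \kappa(1\otimes r_{WH})=r_{WV}(\kappa\otimes1).$$

In the first, both sides equal $\bigl(1\otimes r_V(r_V\otimes1)\bigr)(\Psi_{VH,W}\otimes1)(1\otimes1\otimes\rho_W)$, by associativity of $r_V$. For the second, let $V_0$ be $V$ with the trivial right action. Both $\Psi_{V,W}:V_0W\to WV_0$ and $r_V:V_0H\to V$ are right linear, hence so is $\kappa:V_0WH\to WV$.

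By (1), $r_{VW}=(r_V\otimes1)(1\otimes c_{W,H})$. So (YD) for $W$ gives

$$c\,r_{VW}=\kappa(1\otimes c_{H,W}c_{W,H})=\kappa\bigl(1\otimes r_{WH}(\rho_W\otimes1)\bigr)=r_{WV}(c\otimes1).$$

Thus $c$ is linear. Dually, it is colinear.

*Hexagons.* Both $(c_{U,W}\otimes1)(1\otimes c_{V,W})$ and $c_{UV,W}$ have the form

$$(\kappa_{U,W}\otimes r_V)(1_U\otimes\Psi_{V,WH}\otimes1_H)(1_{UV}\otimes\gamma),$$

with $\gamma=(\rho_W\otimes1)\rho_W$ and $\gamma=(1\otimes\Delta)\rho_W$ respectively. They agree by coassociativity. The other hexagon is dual. ∎

**Proof of Theorem A(4).** It suffices to invert $c_{V,W}$. Put $\Delta'=\Psi_{H,H}^{-1}\Delta$ and $\lambda'=\Psi_{H,W}^{-1}\rho_W$. By naturality of $\Psi^{-1}$, the map $\lambda'$ is a left coaction of the coalgebra $(H,\Delta')$ on $W$. For $\varphi:H\to H$ define

$$E(\varphi)=(r_V\otimes1)(1\otimes\varphi\otimes1)(1\otimes\lambda'):VW\to VW .$$

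Then $c_{V,W}=\Psi_{V,W}E(1_H)$. The action and coaction axioms give

$$E(\psi)E(\varphi)=E\bigl(m(\varphi\otimes\psi)\Delta'\bigr),\qquad E(\eta\varepsilon)=1 .$$

We now use the standard antipode identities $Sm=m\Psi_{H,H}(S\otimes S)$ and $S\eta=\eta$ [M]. The first gives

$$Sm(1\otimes S^{-1})\Delta'=m(1\otimes S)\Delta=\eta\varepsilon,\qquad
Sm(S^{-1}\otimes1)\Delta'=m(S\otimes1)\Delta=\eta\varepsilon .$$

Applying $S^{-1}$, we get $m(1\otimes S^{-1})\Delta'=m(S^{-1}\otimes1)\Delta'=\eta\varepsilon$. So $E(S^{-1})$ is inverse to $E(1_H)$, and $c_{V,W}^{-1}=E(S^{-1})\Psi_{V,W}^{-1}$. ∎

This completes the proof of Theorem A.

## 7. Complement: bialgebra projections

A *projection* is a bialgebra $B$ in $\mathcal C$ with bialgebra maps $s:H\to B$ and $t:B\to H$ such that $ts=1$. Morphisms of projections are bialgebra maps commuting with $s$ and $t$. The following result is [BD, Theorem 5.1.5], a braided form of the Radford–Majid theorem [R, M].

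**Theorem B.** *Under the hypotheses of Theorem A, the category of projections is isomorphic to the category of bialgebras in $\mathcal T$. Hence it is equivalent to the category of bialgebras in $\mathcal Y$.*

*Proof.* For a projection, the coactions $\lambda=(t\otimes1)\Delta_B$ and $\rho=(1\otimes t)\Delta_B$ are algebra maps. So $B$ is an algebra in bicomodules, and $s$ is a morphism of such algebras. The actions $l=m_B(s\otimes1)$ and $r=m_B(1\otimes s)$ therefore make $B$ a Hopf bimodule.

Fix a Hopf bimodule $B=FV$. By Theorem A, we must match the projections that induce it with the bialgebra structures on $V$ in $\mathcal Y$. Let $q=r\otimes1_V:BB\to F(VV)$ be the coequalizer of Section 5, and let $j=\rho\otimes1_V:F(VV)\to BB$ be the dual equalizer.

By the universal property of $q$ and Theorem A, the formulas

$$m_B=(1\otimes m_V)q,\qquad s=1\otimes\eta_V,\qquad\eta_B=s\eta$$

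match algebra structures on $V$ in $\mathcal Y$ with the following data: an algebra structure on $B$ in bicomodules, and a morphism $s:H\to B$ of such algebras that induces $l$ and $r$. Dually, the formulas

$$\Delta_B=j(1\otimes\Delta_V),\qquad t=1\otimes\varepsilon_V,\qquad\varepsilon_B=\varepsilon t$$

match coalgebra structures on $V$ with the dual data. Every projection supplies both kinds of data. Conversely, the two together form a projection exactly when

$$ts=1,\qquad tm_B=m(t\otimes t),\qquad\Delta_Bs=(s\otimes s)\Delta,\qquad\Delta_Bm_B=\Theta,$$

where $\Theta=(m_B\otimes m_B)(1\otimes\Psi_{B,B}\otimes1)(\Delta_B\otimes\Delta_B)$.

The first equation says $\varepsilon_V\eta_V=1$. By naturality of $q$ we have $m(t\otimes t)=(1\otimes\varepsilon_V\otimes\varepsilon_V)q$, so the second says $\varepsilon_Vm_V=\varepsilon_V\otimes\varepsilon_V$. Dually, the third says $\Delta_V\eta_V=\eta_V\otimes\eta_V$.

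For the fourth we compare corners. Its left side is $j(1\otimes\Delta_Vm_V)q$. The diagonal actions on $BB$ are multiplication by $(s\otimes s)\Delta$ in the tensor product algebra, and $\Delta_B$ is linear on both sides. By associativity of that algebra, $\Theta:B\circ B\to B\bullet B$ is left linear and coequalizes $r\otimes1$ and $1\otimes l$. Dually, it is left colinear and equalizes $\rho\otimes1$ and $1\otimes\lambda$.

Hence $\Theta=j\Theta'q$. Here $\Theta'$ is a Hopf map, since $q$ and $j$ are Hopf maps that are split epic and split monic in $\mathcal C$. Now $q(i\otimes i)=\eta\otimes1_{VV}$ and $(p\otimes p)j=\varepsilon\otimes1_{VV}$. So Lemma 1 gives $\Theta'=1\otimes\theta$, with $\theta=(p\otimes p)\Theta(i\otimes i)$.

By (4) and naturality of $\Psi$,

$$pm_B=m_V(r_V\otimes1)(p\otimes1_B),\qquad \Delta_Bi=(i\otimes1_B)(\rho_V\otimes1)\Delta_V,$$

$$(1_B\otimes p)\Psi_{B,B}(1_B\otimes i)=(i\otimes1)\Psi_{V,V}(p\otimes1).$$

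Substitute these into $\theta$, and use $pi=1$, $(r_V\otimes1)(1\otimes i)=1$ and $(1\otimes p)(\rho_V\otimes1)=1$. The result is

$$\theta=(m_V\otimes m_V)(1\otimes c_{V,V}\otimes1)(\Delta_V\otimes\Delta_V).$$

So the fourth equation says $\Delta_Vm_V=\theta$, which is the remaining bialgebra axiom in $\mathcal Y$. This gives the bijection on objects.

A morphism of projections preserves the induced actions and coactions, so it is $Fg$ for some $g$ in $\mathcal Y$. The maps $q$ are natural and epic, and the maps $j$ are natural and monic. Hence $Fg$ preserves $m_B,s,\Delta_B,t$ exactly when $g$ preserves $m_V,\eta_V,\Delta_V,\varepsilon_V$. ∎

## References

Theorem numbers for [BD] refer to the arXiv version.

[B] Yu. Bespalov, *Crossed modules and quantum groups in braided categories*, Appl. Categ. Structures 5 (1997); arXiv:q-alg/9510013.

[BD] Yu. Bespalov and B. Drabant, *Hopf (bi-)modules and crossed modules in braided monoidal categories*, J. Pure Appl. Algebra 123 (1998); arXiv:q-alg/9510009.

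[CK] S. Chemla and N. Kowalzig, *Hopf bimodules for bialgebroids*, arXiv:2510.06417.

[H] X. Han, *Hopf bimodules and Yetter–Drinfeld modules of Hopf algebroids*, arXiv:2312.03595.

[K] V. Koppen, *Category-valued traces for bimodule categories: a representation-theoretic realization*, arXiv:1802.10035.

[L] V. Lyubashenko, *Modular transformations for tensor categories*, J. Pure Appl. Algebra 98 (1995).

[LS] R. Larson and M. Sweedler, *An associative orthogonal bilinear form for Hopf algebras*, Amer. J. Math. 91 (1969).

[M] S. Majid, *Algebras and Hopf algebras in braided categories*, arXiv:q-alg/9509023.

[R] D. Radford, *The structure of Hopf algebras with a projection*, J. Algebra 92 (1985).

[Sc] P. Schauenburg, *Hopf modules and Yetter–Drinfel'd modules*, J. Algebra 169 (1994).

[Sh] B. Shoikhet, *Hopf algebras, tetramodules, and n-fold monoidal categories*, arXiv:0907.3335.

[SS] T. Shibata and K. Shimizu, *Equivariant Eilenberg–Watts theorem for module coalgebras*, arXiv:2510.07969.

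[W] S. L. Woronowicz, *Differential calculus on compact matrix pseudogroups (quantum groups)*, Comm. Math. Phys. 122 (1989).
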